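# Edge groups of 3-manifold splittings contain small embedded surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedl, Silver and Williams proved that the group of a genus $g$ knot is not an HNN extension over a group of rank less than $2g$. We prove that every splitting of the group of an irreducible, boundary-irreducible orientable 3-manifold over a finitely generated group $B$ is dual to an embedded essential surface $S$ with $-\chi(S)\le-\chi(B)$. This includes amalgams. For knots, every HNN edge group of rank $2g$ is free and contains the group of a minimal genus Seifert surface, and a hyperbolic knot has only finitely many such edge groups up to conjugacy. We answer both questions posed by Friedl, Silver and Williams.

## 1. Introduction

Throughout, $M$ is a compact, connected, orientable, irreducible 3-manifold with incompressible (possibly empty) boundary and infinite fundamental group $G$. For a compact surface $S$ with components $S_i$, put $\chi_-(S)=\sum\max(0,-\chi(S_i))$. The rank $\operatorname{rk}B$ of a group is its least number of generators.

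A *splitting* of $G$ is a minimal action without inversions on a simplicial tree $T$ that has at least one edge and has finitely generated edge stabilizers $G_e$. HNN extensions and nontrivial amalgams are the case of one orbit of edges.

### Previous results

Friedl, Silver and Williams [FSW] proved that if the group of a genus $g$ knot is an HNN extension over $B$, then $\operatorname{rk}B\ge 2g$.

The strongest extension I know is the following. Suppose $\partial M$ is empty or toroidal, and $G$ is an HNN extension over a finitely generated group $B$, with associated epimorphism $\phi\colon G\to\mathbb Z$. Then
$$\|\phi\|_T=b_1^{(2)}(\ker\phi)\le b_1^{(2)}(B), \tag{1}$$
where $\|\cdot\|_T$ is the Thurston norm. The equality is due to Friedl and Lück [FL]. For the inequality, in much greater generality, see Jaikin-Zapirain, Kudlinska and Sánchez-Peralta [JKS, §1]. Here $b_1^{(2)}(B)=-\chi(B)$ by [LL].

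Inequality (1) concerns only the cohomology class of the splitting. It produces no surface whose group lies in $B$, and it says nothing about amalgams.

Stallings's transversality construction [CS, Proposition 2.3.1] does produce an essential surface whose group lies in $B$, but it gives no bound on the complexity of that surface. Bounds were known for special groups $B$, such as cyclic groups (Waldhausen; see [S2]) and closed surface groups [FG].

### New results

A surface $S\subset M$ is *dual to $T$* if it lifts to the preimage of the edge midpoints under a transverse equivariant map $\widetilde M\to T$. Let $S_e$ be the part of $S$ belonging to the orbit of the edge $e$. The group of each component of $S_e$ is conjugate into $G_e$.

**Theorem A.** *Every splitting of $G$ has an essential dual surface $S$ such that, for every edge $e$, the surface $S_e$ is nonempty and*
$$\chi_-(S_e)\le-\chi(G_e)=b_1(G_e)-b_2(G_e)-1 .$$

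For an HNN extension, $S$ represents $\phi$, so Theorem A contains the bound $\|\phi\|_T\le b_1^{(2)}(B)$. The next corollary extends the rank formula of [FSW] to all splittings. It applies even to homology spheres, where there is no Thurston norm.

**Corollary B.** *Every edge group $B$ of a splitting of $G$ contains the group of a connected essential embedded surface $F$ with $\operatorname{rk}\pi_1F\le b_1(B)$. Hence the least rank of an edge group equals the least rank of the group of an essential surface. If $M$ is closed and Haken, this is twice the least genus of a two-sided incompressible surface.*

Now let $K\subset S^3$ be a nontrivial knot of genus $g$. An *edge group of $K$* is a finitely generated subgroup over which the knot group is an HNN extension.

**Theorem C.** *Every edge group $B$ of $K$ contains the group of a connected nonseparating essential surface $F$ with*
$$2g-1\le-\chi(F)\le-\chi(B).$$
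*If $-\chi(B)=2g-1$, then $F$ is a minimal genus Seifert surface. If $\operatorname{rk}B=2g$, then this equality holds and $B$ is free.*

In [FSW], two splittings are *strongly equivalent* if their edge groups are conjugate, and *weakly equivalent* if their edge groups are related by an automorphism. Question 2 of that paper asks whether a non-fibered knot has inequivalent splittings over the free group of rank $2g$, or even infinitely many.

**Theorem D.**

1. *A hyperbolic knot has only finitely many conjugacy classes of edge groups of rank $2g$.*
2. *For each $k>2g$, a non-fibered hyperbolic knot has infinitely many free edge groups of rank $k$, no two related by an automorphism.*
3. *For each $g\ge1$, some non-fibered knot of genus $g$ has exactly one conjugacy class of edge groups of rank $2g$.*
4. *Some genus one knot has infinitely many free edge groups of rank $2$, no two related by an automorphism.*

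Part 1 is not covered by the finiteness theorems for subgroups of bounded rank in [KW, Bi, WW], which count isomorphism types or freely indecomposable subgroups. Section 7 answers Question 1 of [FSW] in the negative.

### Method

For each edge we choose a surface of least complexity in the cover corresponding to $G_e$. We show that these surfaces do not cross in $\widetilde M$, and then rearrange them into a dual surface.

The exchange technique comes from Freedman–Hass–Scott [FHS] and Jaco–Rubinstein [JR]. Minimizing Euler characteristic before area goes back to Edmonds [Ed] and Tollefson–Wang [TW]. The use of "small corners" follows Scott–Swarup [SS]. We prove the versions we need.

## 2. Preliminaries

Surfaces are properly embedded, and are compact unless they are preimages in an infinite cover. A surface is *essential* if it is two-sided, incompressible and boundary-incompressible, and no component is a sphere, a disc or boundary-parallel. For $H\le G$ put $M_H=\widetilde M/H$, and write $M_e$ for $M_{G_e}$. A group is *LERF* if each finitely generated subgroup is an intersection of finite index subgroups.

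We use three standard facts about a connected cover $N$ of $M$.

**(F1)** $N$ is irreducible and aspherical, and has incompressible boundary. In particular, singular spheres and proper singular discs are null-homologous rel $\partial N$.

**(F2)** Let $Q\subset N$ be essential, and let $\gamma$ be an embedded circle or proper arc in the preimage of $Q$ in some cover. Then $\gamma$ cuts off a disc from that preimage if and only if, in the ambient manifold, it is null-homotopic (for a circle) or homotopic rel endpoints into the boundary (for an arc). This follows from the loop theorem and its relative form [He, Jo].

**(F3)** Suppose $\pi_1N$ is LERF and $\Omega$ is a finite connected subcomplex of a cover of $N$. Then $\Omega\to N$ factors through an embedding in a finite cover of $N$. This is [S1, Lemma 1.4], applied to the image of $\pi_1\Omega$.

A *region* in $N$ is a codimension zero submanifold $U$, closed as a subset, whose frontier $\operatorname{Fr}U$ is a compact surface. Two regions are *equivalent* if they agree outside a compact set. Their oriented frontiers are then homologous rel $\partial N$.

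Conversely, a surface homologous to $\operatorname{Fr}U$ in $H_2(N,\partial N;\mathbb Z/2)$ is the frontier of an equivalent region. To see this, add the bounding 3-chain to the indicator function of $U$.

### Dual surfaces

A dual surface amounts to a two-sided surface $S\subset M$ with an equivariant labelling of the components of $\widetilde M\setminus\widetilde S$ by vertices of $T$, such that the two sides of each component of $\widetilde S$ have adjacent labels.

For an oriented edge $e$, let $T_e$ be the half-tree into which $e$ points, and let $\bar e$ be the reversed edge. Let $\widetilde U^S_e$ be the closure of the part of $\widetilde M$ labelled in $T_e$. Its quotient $U_e^S$ is a region in $M_e$. The frontier of this region projects homeomorphically onto $S_e$, and we identify the two.

**Lemma 1.** *Fix a splitting of $G$.*

1. *Dual surfaces exist. Any dual surface can be made essential without increasing any $\chi_-(S_e)$.*
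2. *The equivalence class of $U^S_e$ does not depend on $S$.*
3. *$S_e$ is nonempty, both of its sides in $M_e$ are noncompact, and $G_e\neq1$.*

*Proof.* (1) This is Stallings's construction. Make an equivariant map $\widetilde M\to T$ transverse to the midpoints. Then compress, boundary-compress, and delete spheres, discs and boundary-parallel components together with everything they cut off. The labelling carries over at each step, and no $\chi_-(S_e)$ increases. The process ends because the pair $(\sum(2-\chi(S_i))^2,\ \text{number of components})$ decreases lexicographically.

(2) Two labellings take finitely many values on a compact fundamental set $\Delta$. So only finitely many edges separate the two labels of a point of $\Delta$. Hence the points whose two labels are separated by $e$ lie in finitely many sets $G_e\gamma\Delta$.

(3) The labels span an invariant subtree, so every vertex and edge occurs. By minimality both half-trees of $e$ are unbounded, whereas the labels on a $G_e$-cocompact set stay at bounded distance from $e$. Finally, an essential $S_e$ has nontrivial group. ∎

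### Cores

**Lemma 2.** *Let $H\le G$ be nontrivial and finitely generated, with $N=M_H$ noncompact. Let $U\subset N$ be a region. Let $P\subset\partial N$ be a finite, possibly empty, union of disjoint $\pi_1$-injective annuli whose interior contains $\partial\operatorname{Fr}U$.*

*Then there is a compact irreducible submanifold $C\subset N$, with $C\cap\partial N=P$, whose inclusion is a homotopy equivalence. Its frontier has no sphere or disc components. It is a disjoint union $R_0\sqcup R_1$, where each $R_i$ is the frontier of a region equivalent to $U$, and*
$$\chi_-(R_0)+\chi_-(R_1)=-2\chi(H).$$
*In particular, $\chi(H)=1-b_1(H)+b_2(H)\le0$.*

*Proof.* The relative core theorem [Mc] gives a compact connected $C$ with $C\cap\partial N=P$ such that $\pi_1C\to H$ is an isomorphism. After adding balls, $C$ is irreducible. It is then aspherical, so its inclusion is a homotopy equivalence, and $\partial C$ contains no sphere. No component of $\operatorname{Fr}C$ is a disc, because $P$ is $\pi_1$-injective.

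Since $H_2(C,P;\mathbb Z/2)\cong H_2(N,P;\mathbb Z/2)$, the surface $\operatorname{Fr}U$ is homologous to a relative cycle in $C$. Adding the bounding 3-chain to the indicator function of $U$ gives a function that is constant on each component of $N\setminus C$. Let $V$ be the closure of the union of the components on which it equals $1$.

The regions $V$ and $V\cup C$ are equivalent to $U$, and their frontiers partition $\operatorname{Fr}C$. Finally, $\chi(\operatorname{Fr}C)=\chi(\partial C)=2\chi(C)$. ∎

## 3. Minimal regions

Fix a simplicial triangulation of $M$ and lift it to all covers. Regard each face as a unit equilateral triangle. The *weight* $w(Q)$ of a surface in general position is its number of points on edges. Its *trace* is its intersection with the 2-skeleton.

We use the usual normalization procedure [Mat, §3.3]. It replaces a two-sided surface by a normal surface in the same mod 2 class, without increasing $\chi_-$ or $w$. If $w$ does not drop, then all the arcs in the faces were already normal, and they are unchanged.

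A *position* of a normal surface $Q$ assigns to each of its points on an edge a location $t\in(0,1)$ on that edge. Locations may coincide and may occur in any order. Each normal arc is then represented by a straight segment. The *energy* of the position is
$$E=\sum_{\text{segments}}\text{length}+\sum_{\text{points}}\beta(t),\qquad \beta(t)=\frac1t+\frac1{1-t}.$$

A position is *ordered* if it weakly preserves the order of the points along each edge. A point is *balanced* if $\partial E/\partial t=0$ there, that is,
$$\sum_f\cos\theta_f=\beta'(t). \tag{2}$$
Here $f$ runs over the faces containing the edge, and $\theta_f\in(0,\pi)$ is the angle between the positive direction of the edge and the segment leaving the point in $f$.

**Lemma 3.**

1. *Permuting the locations on each edge to make a position ordered does not increase $E$.*
2. *In an ordered position, two balanced points with the same location have the same segment in every adjacent face.*

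*Proof.* (1) By continuity we may assume that the locations are distinct. Any two normal arcs in a face meet a common edge. If their segments cross, swapping their endpoints on that edge shortens them. So the shortest normal pairing of the given points is the unique non-crossing one, which is the pairing of the ordered position.

(2) Let $\theta'_f$ be the angles at the later of the two points. Since the position is ordered, $\theta'_f\le\theta_f$ for every $f$. Equation (2) forces equality for every $f$. ∎

The *complexity* of a normal surface with a position is $c=(\chi_-,w,E)\in\mathbb R^3$, ordered lexicographically. It is additive over components, and it is multiplied by the degree under finite covers.

An embedded normal surface whose arcs are segments is called *straight*, and we give it its own position. A region $U$ is *minimal* if $\operatorname{Fr}U$ is straight and has least complexity among all positions of all normal frontiers of regions equivalent to $U$. All points of such a frontier are balanced.

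**Lemma 4.** *Every region is equivalent to a minimal one. The frontier of a minimal region is essential.*

*Proof.* First minimize $(\chi_-,w)$. The energy function depends only on the combinatorial type of the trace together with its map to $M$. For fixed $w$ there are finitely many types, and each has a proper energy function on $(0,1)^w$. So the least complexity is attained by some position of some $Q$. By Lemma 3(1) we may take this position to be ordered.

By Lemma 3(2), the boundaries of any two normal discs in a tetrahedron are now equal or disjoint. Filling these curves with disjoint discs gives a straight surface $F$, and a covering map $Q\to F$ properly homotopic to the inclusion.

Let $F'$ be the union of the components of $F$ covered with odd degree. It is homologous to $Q$ mod 2, and $\chi_-(F')\le\chi_-(Q)$. It has smaller weight unless every degree is $1$. So every degree is $1$, and $F$ is the frontier of a minimal region.

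Compressing or boundary-compressing a component with $\chi<0$ would lower $\chi_-$. Any other inessential component is null-homologous by (F1), and deleting it would lower the complexity. ∎

The next lemma is the main step.

**Lemma 5.** *Let $U\subset N$ and $U'\subset N'$ be minimal regions in covers of $M$, with frontiers $Q$ and $Q'$. Let $\widehat N$ be a cover of $M$ that covers both $N$ and $N'$, and denote preimages in it by hats. Suppose that only finitely many tetrahedra meet both $\widehat U$ and the closure of $\widehat N\setminus\widehat U'$. Suppose also that either*

*(i) $N=N'=\widehat N$, or*

*(ii) $\pi_1N$ and $\pi_1N'$ are LERF, and the preimages of $U$ and $U'$ in all finite covers are minimal.*

*Then any component of the trace of $\widehat Q$ and any component of the trace of $\widehat Q'$ are equal or disjoint.*

*Proof.* **Step 1: finite covers.** Let $\Omega_0$ be the union of the finitely many tetrahedra in the hypothesis. It contains every tetrahedron that meets both $\widehat Q$ and $\widehat Q'$.

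Only finitely many components of $\widehat Q\setminus\Omega_0$ and $\widehat Q'\setminus\Omega_0$ abut $\Omega_0$. Choose a finite connected subcomplex $\Omega$ whose interior contains $\Omega_0$ and every tetrahedron meeting a relatively compact such component. Then any disc in either surface whose frontier lies in $\Omega_0$ is contained in the interior of $\Omega$. These properties persist under normal isotopy.

In case (ii), use (F3) to embed $\Omega$ in finite covers $N_1\to N$ and $N_2\to N'$. In case (i), put $N_1=N_2=N$. The preimages $Q_1^*\subset N_1$ of $Q$ and $Q_2^*\subset N_2$ of $Q'$ are frontiers of minimal regions. Put $c_0=c(Q_1^*)+c(Q_2^*)$.

Now move $Q'$ by a normal isotopy of size $\delta$, keeping it straight, so that $\widehat Q$ and $\widehat Q'$ are transverse and share no point on an edge. The covers $N_i$ are fixed, so the energy of $Q_2^*$ changes by $O(\delta)$. The set $W=\overline{\widehat U\setminus\widehat U'}$ lies in $\Omega_0$. So does $\widehat Q\cap\widehat Q'$, which is a finite union of circles and arcs.

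**Step 2: the exchange.** By (F2), an intersection curve $\gamma$ cuts off a disc from both surfaces or from neither. In the first case call it *trivial*. The discs $D_\gamma\subset\widehat Q$ and $D'_\gamma\subset\widehat Q'$ are unique, and any two such discs in the same surface are nested or disjoint.

The intersection curves cut the two surfaces into *patches*. Call a patch *inner* if it lies in one of these discs, and *outer* otherwise. Only outer patches abut nontrivial curves. Reglue the patches by the following rules.

- Along a nontrivial curve, glue them as they are glued in $\operatorname{Fr}(\widehat U\cap\widehat U')$ and $\operatorname{Fr}(\widehat U\cup\widehat U')$.
- Along a trivial curve, glue the patch on the disc side in each surface to the patch on the non-disc side in the other surface. Call the latter patch the *parent* of the former.

Each inner patch has exactly one parent, and outer patches have none. Consider a trivial curve on the frontier of an outer patch. The inner patches descending from it form a finite tree, so by induction from the leaves they assemble into a disc capping that curve.

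Discard the inner patches that do not descend from an outer patch, and round the corners. The result is an embedded surface $\widehat Q_1\sqcup\widehat Q_2$. Here $\widehat Q_1$ consists of the outer patches in $\operatorname{Fr}(\widehat U\cap\widehat U')$ with their caps, and $\widehat Q_2$ consists of those in $\operatorname{Fr}(\widehat U\cup\widehat U')$ with their caps.

The surfaces $\widehat Q_1$ and $\widehat Q_2$ differ from $\widehat Q$ and $\widehat Q'$, respectively, only in the interior of $\Omega$. Making the same changes in the embedded copies of $\Omega$ turns $Q_i^*$ into an embedded surface $Q_i\subset N_i$.

**Step 3: homology and Euler characteristic.** Mod 2, the difference between $Q_i$ and $Q_i^*$ is $\operatorname{Fr}W$ plus a relative cycle made of inner patches. Each inner patch is a sum of discs $D_\gamma$ or of discs $D_\gamma'$. So this cycle has the form $\sum(a_\gamma D_\gamma+a'_\gamma D'_\gamma)$, and being a cycle forces $a_\gamma=a'_\gamma$. By (F1) it is null-homologous in $N_i$. Hence $Q_i$ is homologous to $Q^*_i$ mod 2.

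As an abstract surface, $Q_1\sqcup Q_2$ is obtained from $Q_1^*\sqcup Q_2^*$ by replacing discs with discs, cutting along the nontrivial curves, and regluing. By (F2), these curves cut off no discs from $Q_1^*\sqcup Q_2^*$. So each piece $Z$, with $a$ cutting arcs in its boundary, satisfies $\chi(Z)-a/2\le0$.

These numbers add up to the Euler characteristic under any regluing. Thus no component of $Q_1\sqcup Q_2$ has positive Euler characteristic, and
$$\chi_-(Q_1)+\chi_-(Q_2)=\chi_-(Q_1^*)+\chi_-(Q_2^*).$$

**Step 4: weight and energy.** The total weight has not increased. Normalize $Q_1$ and $Q_2$. By minimality, $Q_i$ has the same $\chi_-$ and the same weight as $Q_i^*$. So no point on an edge was discarded, and the arcs of $Q_i$ were already normal. Straightening these arcs does not increase their length.

Let $\delta\to0$ along a sequence on which the combinatorics is constant. We obtain positions of normal surfaces $Q_1,Q_2$ with $c(Q_1)+c(Q_2)\le c_0$. By minimality equality holds, and both positions are balanced.

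Suppose the unperturbed traces cross in the interior of a face. Near the crossing, the four half-segments are either discarded or joined in pairs at angles bounded away from $\pi$. Straightening then saves an amount of length that is bounded below independently of $\delta$. This gives $c(Q_1)+c(Q_2)<c_0$, a contradiction.

So in each face the unperturbed segments do not cross. They therefore form the ordered system on their endpoints, counted with multiplicity. The limiting segments of the embedded surface $\widehat Q_1\sqcup\widehat Q_2$ form the same system.

If $\widehat Q$ and $\widehat Q'$ share a point on an edge, Lemma 3(2), applied to $\widehat Q_1\sqcup\widehat Q_2$, shows that the two segments at that point coincide in every adjacent face. Thus the traces agree near every common point, which proves the lemma. ∎

**Lemma 6.** *The preimage of a minimal region $U\subset N$ in a finite cover is minimal.*

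*Proof.* It suffices to treat a regular cover $N^*\to N$, of degree $d$ say. Let $V\subset N^*$ be a minimal region equivalent to the preimage of $U$. Its deck translates are minimal and equivalent to it.

By Lemma 5(i), the union of their traces is the trace of an invariant straight surface $F$. After adjusting normal discs inside tetrahedra, each translate is a union of closures of components of $N^*\setminus F$.

Let $V_1,V_2$ be two equivalent minimal regions of this form. Take their intersection and their union, as sets of components. Each component of $F$ occurs in the two new frontiers at most as often as in the two old ones. So both new regions are minimal.

By induction, the intersection of all the translates of $V$ is minimal. It is invariant, so it descends to a region equivalent to $U$. Hence $c(\operatorname{Fr}V)\ge d\,c(\operatorname{Fr}U)$, as required. ∎

## 4. Proof of Theorem A

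### 4.1. The case of LERF edge groups

Assume first that every $G_e$ is LERF. Fix a dual surface $S^0$ and write $U^0_e$ for its regions.

Choose minimal regions $U_e\subset M_e$ equivalent to $U^0_e$, with frontiers $Q_e$. We make one choice for each orbit of unoriented edges, so that $\widetilde U_{\gamma e}=\gamma\widetilde U_e$ and $\widetilde U_{\bar e}$ is the closure of the complement of $\widetilde U_e$.

Since $Q_e$ is essential, Lemma 2 applies with $P$ a neighbourhood of $\partial Q_e$. By minimality,
$$\chi_-(Q_e)\le\min_i\chi_-(R_i)\le-\chi(G_e). \tag{3}$$

**The surfaces do not cross.** Any two distinct edges can be oriented so that $T_e\subset T_{e'}$. Consider a tetrahedron of $\widetilde M$ that meets both $\widetilde U_e$ and $\widetilde U_{\bar e'}$. It lies at bounded distance from $\widetilde U^0_e$ and from $\widetilde U^0_{\bar e'}$. These two sets have disjoint interiors, so the tetrahedron lies at bounded distance from both of their frontiers.

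Such tetrahedra therefore fall into finitely many $G_e$-orbits and finitely many $G_{e'}$-orbits. Since $G$ acts freely on tetrahedra, they fall into finitely many $(G_e\cap G_{e'})$-orbits. By Lemma 6, we may apply Lemma 5(ii) with $\widehat N=M_{G_e\cap G_{e'}}$.

Consequently, the traces of all the $Q_e$ project onto the trace of a single embedded normal surface $F\subset M$, possibly one-sided. Adjusting normal discs, we may assume that each $\widetilde Q_e$ is a union of components of $\widetilde F$.

For a component $F_j$ of $F$, let $m_j$ be the number of unoriented edges $e$ such that $\widetilde Q_e$ contains a given lift of $F_j$. This is the degree over $F_j$ of the covering $\bigsqcup Q_e\to F$, where $e$ runs over orbit representatives. Thus $\chi(F_j)\le0$ and
$$\sum_e\chi_-(Q_e)=-\sum_j m_j\,\chi(F_j). \tag{4}$$

**Labelling.** The regions $\widetilde U_e$ need not be nested in the same way as the half-trees. We correct this with a discrete form of the fact that trees are injective metric spaces.

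For a component $x$ of $\widetilde M\setminus\widetilde F$ and a vertex $v$ of $T$, put
$$h_x(v)=\#\{\text{oriented edges } e: x\subset\widetilde U_e,\ v\notin T_e\}.$$
This number is finite. Indeed, there are finitely many orbits of edges, and $\widetilde U_e$ differs from $\widetilde U^0_e$ on a $G_e$-cocompact set. So a given point lies in this difference for only finitely many $e$.

Moving $v$ to a neighbour changes $h_x(v)$ by $\pm1$. Each edge between vertices $y$ and $v$ is counted in $h_x(y)$ or in $h_x(v)$, so $d(y,v)\le h_x(y)+h_x(v)$. We may therefore define
$$\varphi_x(y)=\max_v\,\big(d(y,v)-h_x(v)\big).$$

This function is bounded below, 1-Lipschitz, and convex along geodesics. The parity of $d(y,v)-h_x(v)$ does not depend on $v$, so $\varphi_x$ changes by exactly $\pm1$ across each edge. Hence it has a unique minimum $r(x)$, and
$$\varphi_x(y)=\varphi_x(r(x))+d(y,r(x)).$$
The assignment $x\mapsto r(x)$ is equivariant.

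Suppose $x$ and $x'$ are adjacent across a lift of $F_j$. Then $|h_x-h_{x'}|\le m_j$, and so $|\varphi_x-\varphi_{x'}|\le m_j$. Writing $r=r(x)$ and $r'=r(x')$, we get
$$2d(r,r')=\big(\varphi_x(r')-\varphi_{x'}(r')\big)+\big(\varphi_{x'}(r)-\varphi_x(r)\big)\le 2m_j .$$

Replace that lift of $F_j$ by $d(r,r')$ parallel copies, placed symmetrically in a regular neighbourhood. Label the layers between them along the geodesic $[r,r']$. This is equivariant, and the quotient surface $S$ is two-sided because $G$ inverts no edge.

So $S$ is a dual surface, and by (4) we have $\sum\chi_-(S_e)\le\sum\chi_-(Q_e)$. On the other hand, Lemma 1(2) and minimality give $\chi_-(S_e)\ge\chi_-(Q_e)$ for each $e$. Hence equality holds for each $e$. Now (3) and Lemma 1 complete the proof in this case.

### 4.2. The general case

By geometrization, $M$ is a union of pieces joined along products $T^2\times I$ with incompressible tori, where each piece is Seifert fibered or has hyperbolic interior. The groups of the pieces are LERF. This is due to Scott [S1] for Seifert pieces, and to Wise and Agol for hyperbolic ones [Ag, §9]; see also [AFW].

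Let $\mathcal J$ be the tree of this decomposition, with vertex groups $G_v$. Fix an edge $e$ of $T$, and put $H=G_e$ and $H_v=H\cap G_v$. We claim that each $H_v$ is finitely generated and that
$$\sum_{v\in H\backslash V(\mathcal J)}\max(0,-\chi(H_v))\le-\chi(H). \tag{5}$$

Choose an $H$-invariant subtree of $\mathcal J$ with finite quotient. The stabilizer of a vertex outside it fixes an edge, so it is a subgroup of $\mathbb Z^2$ and contributes $0$.

In the finite quotient graph of groups, the edge groups are subgroups of $\mathbb Z^2$. So the vertex groups are finitely generated, and
$$-\chi(H)=-\sum\chi(H_v)+\#\{\text{trivial edge groups}\}.$$
If all vertex groups are trivial, (5) follows from $\chi(H)\le0$. Otherwise, root a maximal tree at a nontrivial vertex group. Each trivial vertex group then has its own trivial edge group pointing toward the root, and (5) follows.

**Surfaces in the pieces.** If $G_v$ fixes a vertex of $T$, give the corresponding piece the empty surface with that constant label. Otherwise apply §4.1 to the action of $G_v$ on its minimal subtree. Its edge groups are finitely generated by the claim, and they are LERF.

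The $G$-orbits of pairs $(v,e')$ with $e'\in Ge$ correspond to the $H$-orbits of vertices $v$. So by (5), the surfaces in the pieces that belong to the orbit of $e$ have total $\chi_-$ at most $-\chi(G_e)$.

**Gluing.** It remains to extend the labelled surfaces across each $T^2\times I$ using only annuli and tori. Put $\Lambda=\pi_1T^2$. On each end we have a labelled system of parallel essential curves, possibly empty.

Suppose first that all the curves on both ends have the same slope $s\in\Lambda$. (If there are no curves, choose any $s$.) Then $s$ preserves every complementary strip in the universal cover, so all labels lie in the subtree $\operatorname{Fix}(s)$. After an isotopy, each system is pulled back from a $\Lambda/\langle s\rangle$-equivariant path $\mathbb R\to\operatorname{Fix}(s)$.

Join these two paths by an equivariant homotopy transverse to the midpoints. The preimage of the midpoints is a compact 1-manifold in $S^1\times I$. Its product with the circle of slope $s$ is the required extension.

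If instead the two ends have different slopes $s$ and $s'$, then the finite index subgroup $\langle s,s'\rangle$ fixes a vertex, and hence so does $\Lambda$. Place the empty system with that label on $T^2\times\{1/2\}$, and apply the previous construction twice.

Attaching annuli and adding tori does not change $\chi_-$. We have therefore built a dual surface with $\chi_-(S_e)\le-\chi(G_e)$ for all $e$, and Lemma 1 makes it essential. This proves Theorem A. ∎

### 4.3. Proof of Corollary B

Let $B=G_e$. If $S_e$ has a component $F$ with boundary, then
$$\operatorname{rk}\pi_1F=1-\chi(F)\le b_1(B)-b_2(B).$$
Otherwise $S_e$ is closed. Both of its sides in $M_e$ are noncompact, so it is nonzero in $H_2(M_e;\mathbb Q)$, and $b_2(B)\ge1$. Any component $F$ then satisfies
$$\operatorname{rk}\pi_1F=2-\chi(F)\le1+b_1(B)-b_2(B)\le b_1(B).$$
Conversely, a connected essential surface $F$ defines a splitting over $\pi_1F$. ∎

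## 5. Knots

Let $X$ be the exterior of a nontrivial knot $K$ of genus $g$, and let $G=\pi_1X$. Let $\mu$ and $\lambda$ be the meridian and longitude, and let $\epsilon\colon G\to\mathbb Z$ be the abelianization. Every edge group of $K$ lies in $\ker\epsilon$.

We use two theorems of Gabai.

- The zero surgery $X_0$ is irreducible, and a generator of $H_2(X_0)$ has Thurston norm $2g-2$ [G2, Corollary 8.3].
- The value of $\chi_-$ on a singular surface is at least the Thurston norm of its class [G1, Corollary 6.18].

**Lemma 7.** *Let $F$ be a compact connected oriented surface. Suppose a map $(F,\partial F)\to(X,\partial X)$ represents a nonzero class and sends each boundary circle into $\ker\epsilon$. Then $-\chi(F)\ge2g-1$. Equality holds only if $F$ has genus $g$ and one boundary circle.*

*Proof.* Since $H_2(X)=0$, the surface $F$ has boundary. Each boundary circle maps to a multiple of $\lambda$, so we can cap it off in $X_0$. The resulting closed surface represents a nonzero class. It is not a sphere, since $\pi_2X_0=0$. By Gabai's theorems its genus is at least $g$. ∎

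**Proof of Theorem C.** Take $S$ from Theorem A, and co-orient it using the invariant orientation of the HNN tree. It is Poincaré dual to $\pm\epsilon$. So its boundary curves are longitudes, and some component $F$ represents a nonzero class. Lemma 7 and Theorem A give the inequalities and the equality case.

If $\operatorname{rk}B=2g$, then $-\chi(B)\le b_1(B)-1\le2g-1$, so equality holds. A compact core of $X_B$ collapses to a 2-complex, so $B$ has a presentation of deficiency $1-\chi(B)=2g$. By a theorem of Magnus [Mag], an $n$-generated group with a presentation of deficiency $n$ is free of rank $n$. ∎

## 6. Proof of Theorem D

### Part 1

We first rule out accidental parabolics. For embedded minimal genus Seifert surfaces this is due to Fenley [Fe].

**Lemma 8.** *Let $K$ be hyperbolic, and let $H\le\ker\epsilon$ be free of rank $2g$. Suppose $X_H$ has a region whose frontier $Q$ has a single boundary circle and projects to a generator of $H_2(X,\partial X)$. Conjugate $H$ so that $\partial Q$ represents $\lambda$. Then:*

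1. *Every parabolic element of $H$ is conjugate in $H$ into $\langle\lambda\rangle$.*
2. *$H=\langle\pi_1R_0,\pi_1R_1\rangle$, where each $R_i\subset X_H$ is an incompressible surface of genus $g$ that projects to a generator and has one boundary circle, representing $\lambda$.*

*Proof.* Each component of $\partial X_H$ is a plane or an open annulus. Let $P$ consist of an annulus around $\partial Q$, together with a core annulus of a second annular component if there is one. Apply Lemma 2. The core $C$ is irreducible with free fundamental group, so it is a handlebody of genus $2g$.

Each $R_i$ projects to a generator, and $\chi_-(R_0)+\chi_-(R_1)=2(2g-1)$. By Lemma 7, each $R_i$ consists of a genus $g$ surface with one boundary circle, possibly together with tori and annuli.

Since $\partial C$ is connected and is not a torus, there are no tori, and no annulus has both ends on the same component of $P$. An annulus joining different components of $P$ would give a nontrivial element stabilizing two boundary planes of $\widetilde X$. This is impossible because $K$ is hyperbolic.

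Thus $\operatorname{Fr}C$ has just two boundary circles, and $P$ is a single annulus. So $\partial X_H$ has only one annular component, which proves (1).

By Lemma 7 the $R_i$ cannot be compressed. Since $\partial C=R_0\cup P\cup R_1$ and $\pi_1\partial C\to\pi_1C$ is onto, (2) follows. ∎

Let $K$ be hyperbolic, and let $B$ be an edge group of rank $2g$. If $K$ is fibered, then $B=\ker\epsilon$ by Theorem C. So assume that $K$ is not fibered.

Call a subgroup $F\le\ker\epsilon$ *admissible* if it is a once-punctured genus $g$ surface group with peripheral element $\lambda$, and all its parabolics are conjugate in $F$ into $\langle\lambda\rangle$.

Since $X$ has no essential tori or annuli, the surface $S$ in the proof of Theorem C is exactly a Seifert surface. So Lemma 8 applies to $B$. It also applies to each $\pi_1R_i$, because $R_i$ separates the cover whose fundamental group it carries. Hence a conjugate of $B$ is generated by two admissible subgroups.

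We now use a theorem of Thurston [Th, Corollary 8.8.6]. A finite volume hyperbolic 3-manifold group has only finitely many conjugacy classes of subgroups that are isomorphic to a given finite area surface group by an isomorphism preserving parabolicity in both directions. Let $F_1,\dots,F_m$ be admissible subgroups representing all conjugacy classes that contain an admissible subgroup.

Suppose $F=\gamma F_j\gamma^{-1}$ is admissible. Then $\gamma\lambda\gamma^{-1}$ is conjugate in $F$ into $\langle\lambda\rangle$. After multiplying $\gamma$ on the left by an element of $F$, we may assume that $\gamma$ fixes the fixed point of $\lambda$, so that $\gamma\in\langle\mu,\lambda\rangle$. Therefore $B$ is conjugate to one of the groups
$$B_{ijn}=\langle F_i,\ \mu^nF_j\mu^{-n}\rangle .$$
It remains to bound $|n|$.

By the tameness and covering theorems (see [AFW]), each $F_i$ is geometrically finite or a virtual fiber group. A virtual fiber group inside $\ker\epsilon$ has finite index there. This would make $\ker\epsilon$ finitely generated, and $K$ fibered by Stallings's theorem. So each $F_i$ is geometrically finite.

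Normalize so that $\lambda(z)=z+1$ and $\mu(z)=z+\tau$, with $\operatorname{Im}\tau\neq0$. Rank one parabolic points of geometrically finite groups are doubly cusped [BM]. So there is an $a>0$ such that, for every $i$, each element of $F_i\setminus\langle\lambda\rangle$ maps $\{|\operatorname{Im}z|>a\}$ into the strip $Y=\{|\operatorname{Im}z|\le a\}$.

If $|n\operatorname{Im}\tau|>2a$, then $Y$ and $\mu^nY$ are disjoint and $\lambda$-invariant. The ping-pong lemma gives $B_{ijn}\cong F_i*_{\langle\lambda\rangle}F_j$. This group has first Betti number $4g$, so it does not have rank $2g$. This bounds $|n|$. ∎

### Part 2

We use the following observation.

> **(∗)** If $G=\langle A,t\mid tft^{-1}=\psi(f),\ f\in F\rangle$, then every finitely generated $B$ with $F\le B\le A$ is an edge group.

Indeed, amalgamate $A$ with a copy $B'$ of $B$ by setting $\psi(f)=f'$ for $f\in F$. Then $G$ is the HNN extension of this amalgam with relations $tbt^{-1}=b'$ for $b\in B$.

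By [FSW, Theorem 6.2], a non-fibered knot has a minimal genus Seifert surface, with group $F$ and complement group $A$, and an element $1\ne z\in A$ such that $\langle F,z\rangle=F*\langle z\rangle$. Choose $1\neq f\in F$ and put $z_i=z^ifz^{-i}$. The groups
$$\langle F,\ z_1^{2^n},\ z_2,\dots,z_{k-2g}\rangle\qquad(n\ge0)$$
are free of rank $k$ and strictly decrease with $n$. They are edge groups by (∗).

By [FSW, Lemma 4.2], no automorphism of a hyperbolic knot group maps a finitely generated subgroup onto a proper subgroup of itself. So no two of these groups are related by an automorphism. ∎

### Part 3

Let $K_0$ be the connected sum of the figure-eight knot and $g-1$ trefoils, and let $\Sigma_0$ be its fiber. The fiber of the figure-eight knot is a plumbing of two Hopf bands. Let $c$ be an unknot that encircles one of these bands and misses $\Sigma_0$.

Tie that band into a hyperbolic knot $J$, by replacing a neighbourhood of $c$ with the exterior of $J$. We obtain a knot $K$ of genus $g$, with a minimal genus Seifert surface $\Sigma$. It is the connected sum of a twisted double of $J$ with $g-1$ trefoils. Its group is
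$$G=\Gamma*_\Lambda\pi(J),$$
where $\Gamma$ is the group of the link $K_0\cup c$, $\pi(J)$ is the group of $J$, and $\Lambda\cong\mathbb Z^2$. Since $\Lambda\le\ker\epsilon$, the knot $K$ is not fibered.

A double of a non-cable knot has a unique minimal genus Seifert surface up to isotopy [Wh]. Murasugi sum with a fiber surface preserves this uniqueness [Ko, Theorem 5.1]. So by Theorem C, any edge group $B$ of rank $2g$ is free and, after conjugation, contains $F=\pi_1\Sigma$. We show that $B=F$.

Filling in $c$ gives a homomorphism $\Gamma\to\pi(K_0)$. Because $K_0$ is fibered, this induces a retraction $\Gamma\cap\ker\epsilon\to F$. Hence $B\cap\Gamma$ has rank at least $2g$.

Let $B_1$ be a free factor of $B$ of least rank that contains $B\cap\Gamma$. Let $T_1$ be its minimal subtree in the tree of the amalgam. Since $B\cap\Gamma$ is nonabelian, it fixes no edge. So $T_1$ contains the vertex $v_0$ fixed by $\Gamma$.

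The edge stabilizers of $B_1$ on $T_1$ are cyclic. They are nontrivial, since otherwise $B\cap\Gamma$ would lie in a proper free factor of $B_1$. Taking Euler characteristics gives
$$\operatorname{rk}B_1-1=\sum_{v\in B_1\backslash V(T_1)}\big(\operatorname{rk}(B_1)_v-1\big),$$
and every term is nonnegative. It follows that $B_1=B$, that $\operatorname{rk}(B\cap\Gamma)=2g$, and that all the other vertex groups are cyclic.

If $T_1\ne\{v_0\}$, then $T_1$ contains two edges meeting at a vertex of type $\pi(J)$. Their stabilizers are nontrivial subgroups of one infinite cyclic group, so they intersect nontrivially. This contradicts the malnormality of $\Lambda$ in the hyperbolic knot group $\pi(J)$.

So $B\le\Gamma$. The retraction $B\to F$ is a surjection between free groups of the same finite rank, and hence an isomorphism. Thus $B=F$. ∎

### Part 4

Let $J$ be the trefoil, with $\pi(J)=\langle u,v\mid u^2=v^3\rangle$ and Seifert fiber $h=u^2$. Plumb a Hopf band to an annulus whose core is $J$ and whose framing is $h$. The resulting surface $\Sigma$ bounds a twisted double $K$ of $J$, of genus one. As before $G=\Gamma*_\Lambda\pi(J)$, where $\Gamma$ is now the group of the Whitehead link.

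Cutting the complement of $\Sigma$ along the product disc of the Hopf band leaves the exterior of $J$. So the complement of $\Sigma$ has group $A=\pi(J)*\langle y\rangle$, and one side of $\Sigma$ has group $F=\langle h\rangle*\langle y\rangle\le\Gamma$.

For each conjugate $z$ of $u$ in $\pi(J)$, put $B_z=\langle z\rangle*\langle y\rangle$. Since $z^2=h$, this group contains $F$. By (∗) it is a free edge group of rank $2$.

Suppose $\gamma B_z\gamma^{-1}=B_{z'}$. In the tree of the amalgam, the minimal subtree of $B_z=\langle F,z\rangle$ is the $B_z$-orbit of the edge fixed by $\Lambda$. After multiplying $\gamma$ by an element of $B_{z'}$, we may therefore assume that $\gamma\in\Lambda$. Intersecting with $\pi(J)$ gives $\gamma\langle z\rangle\gamma^{-1}=\langle z'\rangle$. Since $z^2=z'^2=h$, we get $z'=\gamma z\gamma^{-1}$.

The elements $z$ fall into infinitely many $\Lambda$-conjugacy classes. Indeed, in $\pi(J)/\langle h\rangle=\mathrm{PSL}_2(\mathbb Z)$ they map onto the set of involutions, and $\Lambda$ maps to the horizontal translations. The fixed points of the involutions have infinitely many different imaginary parts.

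The knot $K$ is a satellite of genus one, so it is neither composite nor a cable, and $X$ has no essential annulus. Its only essential torus is the companion torus. By Johannson's theorems [Jo, Theorem 24.2 and Corollary 27.6], every automorphism of $G$ is induced by a homeomorphism, and the inner automorphisms and the twists along this torus generate a finite index subgroup of $\operatorname{Aut}G$.

Such a twist fixes $\Gamma$ and conjugates $\pi(J)$ by some $p\in\Lambda$, so it sends $B_z$ to $B_{pzp^{-1}}$. Hence the groups $B_z$ lie in infinitely many orbits of this finite index subgroup, and therefore in infinitely many orbits of $\operatorname{Aut}G$. ∎

## 7. Hyperbolic groups

Question 1 of [FSW] concerns a word hyperbolic group $\pi$ and an epimorphism $\epsilon\colon\pi\to\mathbb Z$ whose kernel is not finitely generated. It asks whether $(\pi,\epsilon)$ must have HNN splittings over non-isomorphic groups.

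**Proposition 9.** *There is such a pair $(\pi,\epsilon)$ for which all finitely generated edge groups are conjugate.*

*Proof.* Rips's construction [Ri] gives a hyperbolic group $\pi$ and a finitely generated normal subgroup $L$ with $\pi/L=BS(1,2)=\mathbb Z[\tfrac12]\rtimes\mathbb Z$. Let $\epsilon$ be the projection to $\mathbb Z$. Its kernel maps onto $\mathbb Z[\tfrac12]$, so it is not finitely generated.

Consider an HNN splitting of $(\pi,\epsilon)$ with finitely generated edge group $B$, base $A$ and tree $T$. Then $A$ is also finitely generated.

If $L$ fixed no vertex, its minimal subtree would be $\pi$-invariant and hence equal to $T$, and $L\backslash T$ would be finite. But $L\le\ker\epsilon$, so $L\backslash T$ maps onto a line. Hence $L$ fixes a vertex, and by normality it fixes all of $T$.

So $BS(1,2)$ is an HNN extension of the cyclic group $A/L\le\mathbb Z[\tfrac12]$ over $B/L$. Since $BS(1,2)$ is solvable, this extension is ascending, and $B$ is conjugate to $A$. The normal closure of $A/L$ is $\mathbb Z[\tfrac12]$, so $A/L=2^k\mathbb Z$ for some $k\in\mathbb Z$. All these subgroups are conjugate. ∎
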